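\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dO}{\partial\Omega}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Strictly dissipative problems in domains with corners]{Strictly dissipative hyperbolic initial and boundary value problems in domains with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear symmetric hyperbolic systems with arbitrary strictly dissipative boundary conditions, in the class of solutions with square integrable traces. With constant coefficients, we prove well-posedness in every plane polygon, with no further assumption on the matrices. With Lipschitz coefficients, we prove it in every bounded convex domain with uniformly noncharacteristic boundary, in any dimension. No ellipticity, diagonalizability or constant multiplicity is needed. Convexity cannot simply be dropped: for an explicit system with affine coefficients in a noncharacteristic L-shaped polygon, uniqueness fails for every strictly dissipative boundary condition.
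\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This article concerns the well-posedness of the symmetric hyperbolic system
\begin{equation}\label{sys}
A_0u_t+\sum_{j=1}^dA_j\partial_ju+Zu=f
\end{equation}
in a bounded domain $\Omega\subset\R^d$ with corners. For smooth boundaries the theory of dissipative boundary conditions is classical \cite{Fri58,LP60,Rau85}. With corners the energy method still produces a solution, and for strictly dissipative conditions this solution has a square integrable trace. The difficulty is uniqueness, because a weak solution might draw energy from a corner. The corner problem goes back to Osher \cite{Osh74} and Sarason \cite{Sar77}; see also M\'etivier and Rauch \cite{MR17} on nonuniqueness.

Huang and Temam \cite{HT13} considered \eqref{sys} in a rectangle. They assumed that $A_1,A_2$ are nonsingular and that $A_1^{-1}A_2$ is diagonalizable over $\C$, split the system into elementary modes, and found boundary conditions for each mode which lead to a semigroup. For variable coefficients they also required $\mathcal C^{1,\gamma}$ regularity and constant multiplicities. Halpern and Rauch \cite{HR16,HR17} allowed general strictly dissipative conditions at multihedral corners. They proved uniqueness of solutions with square integrable traces when the generator is elliptic, or has a hidden ellipticity as in Maxwell's equations. Benoit studied constant coefficient problems in a quarter space with noncharacteristic sides; see the overview in \cite[Section 2]{Ben16}, and \cite{Ben24} for the construction of strong solutions. For the operator curl, the underlying density theorem is due to Ben Belgacem, Bernardi, Costabel and Dauge \cite{BBCD97}; see also \cite{SP23}.

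Here we remove the assumptions on the modes and the ellipticity. We prove well-posedness, for \emph{all} strictly dissipative boundary conditions and with $L^2$ boundary data, in each of the following cases.
\begin{enumerate}[(a)]
\item The $A_j$ are Lipschitz, the boundary is uniformly noncharacteristic, and $\Omega$ is convex, or locally a $\mathcal C^{1,\alpha}$ image of a convex domain. The dimension is arbitrary (Theorem \ref{thm-var}).
\item The matrices $A_1,A_2$ are constant and $\Omega$ is any plane polygon. The sides may be characteristic and the corners reentrant (Theorem \ref{thm-const}).
\item The matrices $A_1,\dots,A_d$ are constant, $\sum\xi_jA_j$ has constant rank for $\xi\in\R^d\setminus\{0\}$, and $\Omega$ is any Lipschitz domain (Theorem \ref{thm-const}).
\end{enumerate}
It is natural to expect that (a) and (b) are instances of one theorem, valid for all polygons and all smooth coefficients. This is false, even for a noncharacteristic boundary (Theorem \ref{thm-ex}). We do not settle variable coefficients with characteristic sides, nor constant coefficients in polyhedra of dimension $d\geq3$ outside cases (a) and (c).

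All the positive results come from a Green formula for pairs of weak solutions. For (a) we make no decomposition into modes. We show instead that the averages of a weak solution near the boundary are controlled by its Cauchy data, as in Holmgren's theorem. The test functions which achieve this come from a variant of Wagner's formula \cite{Wag09} for fundamental solutions. For (b) we keep the idea of \cite{HT13} of reducing to elementary modes, but apply it to the Green formula and not to the boundary value problem. The boundary conditions may then couple the modes freely.

The problem is set up in Section \ref{sec2}. Sections \ref{sec3} and \ref{sec4} treat variable and constant coefficients, in this order because the second case uses the first. Section \ref{sec5} gives applications. Appendices \ref{appA} and \ref{appB} contain two auxiliary estimates, and Appendix \ref{appC} derives well-posedness from the Green formula.

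\section{The initial and boundary value problem}\label{sec2}
Throughout, $d\ge2$ and $\Omega\subset\R^d$ is a bounded domain which is locally the epigraph of a Lipschitz function. Its outer normal is $\nu$ and its surface measure is $\sigma$. A polygon is such a domain in $\R^2$ bounded by finitely many segments. Functions are complex and vector valued. We write $(\cdot,\cdot)$, $\|\cdot\|$ for the product and norm of $H=L^2(\Omega)$, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|_\partial$ for those of $L^2(\dO)$. The extension of $u$ by zero is $\tilde u$.

\subsection{Traces and the Green formula}\label{sec2.1}
Let $B=\sum B_j\partial_j$, where the $B_j$ are bounded Lipschitz matrix functions on $\R^d$, not necessarily symmetric or square. Set $B^*v=-\sum\partial_j(B_j^*v)$ and $B_\nu=\sum\nu_jB_j$.

\begin{defn}
The space $W(B)$ consists of the $u\in H$ with $Bu\in H$ for which there is $b\in L^2(\dO)$, called a trace of $u$, such that
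\begin{equation}\label{trace}
(Bu,\varphi)-(u,B^*\varphi)=\langle B_\nu b,\varphi\rangle,\qquad\forall\,\varphi\in\mathcal C^\infty(\overline\Omega).
\end{equation}
\end{defn}
Equivalently, $B\tilde u=\widetilde{Bu}-B_\nu b\,\sigma$ in $\R^d$. The function $B_\nu b$ is determined by $u$. We define $W(B^*)$ in the same way, the boundary matrix of $B^*$ being $-B_\nu^*$. For $u\in W(B)$ and $v\in W(B^*)$ with traces $b$ and $c$, let
\[
D(u,v)=(Bu,v)-(u,B^*v)-\langle B_\nu b,c\rangle .
\]
By definition $D(u,v)=0$ if $u$ or $v$ is smooth. We say that \emph{the Green formula holds for $B$ in $\Omega$} if $D\equiv0$.

\begin{rmk}
The Green formula implies that $\mathcal C^\infty(\overline\Omega)$ is dense in $W(B)$ for the norm $\|u\|+\|Bu\|+\|B_\nu b\|_\partial$. Indeed, a continuous linear form can be written $(u,h)+(Bu,v)-\langle B_\nu b,c\rangle$. If it vanishes on smooth functions, then $v\in W(B^*)$ with trace $c$ and $B^*v=-h$, so the form is $D(\cdot,v)$.
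\end{rmk}

\begin{lemma}\label{crit}
Let $u\in W(B)$. Suppose that $u_\eps\in\mathcal C^\infty(\overline\Omega)$, that $u_\eps\to u$ and $Bu_\eps\to Bu$ in $H$, and that $\|B_\nu u_\eps\|_\partial$ is bounded. Then $D(u,\cdot)=0$.
\end{lemma}
\begin{proof}
By \eqref{trace}, $\langle B_\nu u_\eps,\varphi\rangle\to\langle B_\nu b,\varphi\rangle$ for smooth $\varphi$. Hence $B_\nu u_\eps\rightharpoonup B_\nu b$ in $L^2(\dO)$, and we pass to the limit in $D(u_\eps,v)=0$.
\end{proof}

If $\chi$ is smooth and real, then $\chi u\in W(B)$ with trace $\chi b$, and $D(\chi u,v)=D(u,\chi v)$. By a partition of unity, it suffices to prove $D(u,\cdot)=0$ when $u$ and $b$ are compactly supported in a small ball $\mathcal O$. If $\mathcal O\subset\Omega$, ordinary mollification and Lemma \ref{crit} suffice.

Otherwise we center $\mathcal O$ on $\dO$. There is an open cone such that, for all small $z$ in it,
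\begin{equation}\label{cone}
(\overline\Omega\cap\mathcal O)+z\subset\Omega,\qquad ((\dO\cap\mathcal O)-z)\cap\overline\Omega=\emptyset .
\end{equation}
Fix $\rho\in\mathcal C_c^\infty$ supported in this cone, with $\int\rho=1$, and put
\begin{equation}\label{moll}
u_\eps(x)=\int\rho(z)\,\tilde u(x+\eps z)\,dz .
\end{equation}
Friedrichs' lemma \cite{Fri44} states that the commutator of $B$ with this mollifier tends to zero strongly on $L^2(\R^d)$. By \eqref{cone}, the mollification of $B_\nu b\,\sigma$ vanishes in $\Omega$. Therefore $u_\eps\to u$ and $Bu_\eps\to Bu$ in $H$. Only the boundary values of $u_\eps$ remain to be controlled, and for this we use the following bound.

\begin{lemma}\label{schur}
Let $k_\eps(x)=\eps^{1-d}(1+|x|/\eps)^{-d}$. For $0<\eps<1$,
\[
\|k_\eps*(g\sigma)\|_\partial\le C\|g\|_\partial,\qquad \|k_\eps*\tilde h\|_\partial\le C\|h\| .
\]
\end{lemma}
\begin{proof}
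A ball of radius $r$ has $\sigma$-measure at most $Cr^{d-1}$. So $\int_{\dO}k_\eps(x-x')\,d\sigma(x')\le C$ for all $x$. Also $\int_\Omega k_\eps(x-x')\,dx'\le C\eps\log(2+1/\eps)\le C$. Schur's test gives both bounds.
\end{proof}

\subsection{The boundary conditions and well-posedness}
In \eqref{sys}, the $A_j$ with $j\geq1$ are Lipschitz Hermitian $n\times n$ matrices. The matrices $A_0$ and $Z$ are bounded and measurable, and $A_0$ is Hermitian and uniformly positive definite. No coefficient depends on $t$. A Friedrichs symmetrizable system takes this form after multiplication by its symmetrizer. We set
\[
A=\sum_{j=1}^dA_j\partial_j,\qquad Z_s=Z+Z^*-\sum_{j=1}^d\partial_jA_j .
\]
The spaces $W(A)$ and $W(A^*)$ coincide, with the same traces. In every case treated below,
\begin{equation}\label{gap}
\text{the nonzero eigenvalues of $A_\nu$ are bounded away from zero on $\dO$.}
\end{equation}

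Write $A_\nu=A_\nu^+-A_\nu^-$ for the decomposition into positive and negative parts. Let $G_\pm$ be the subspace of $L^2(\dO)$ of functions with values in the range of $A_\nu^\pm$. The outgoing and incoming traces are $\gamma_\pm u=(A_\nu^\pm)^{1/2}b\in G_\pm$. We impose
\begin{equation}\label{bc}
u|_{t=0}=u_0,\qquad \gamma_-u=R\gamma_+u+g,
\end{equation}
where $R:G_+\to G_-$ is any linear operator with $\|R\|<1$. The choice $R=0$ prescribes the incoming characteristic variables. Multiplication operators $R=R(x)$ give all the local, maximal, uniformly strictly dissipative conditions.

Let $u_0\in H$, $f\in L^1(0,T;H)$ and $g\in L^2(0,T;G_-)$. A \emph{solution} of \eqref{sys}, \eqref{bc} is a function $u\in L^2(0,T;H)$ with a trace $b\in L^2((0,T)\times\dO)$ such that $\gamma_-u=R\gamma_+u+g$ for a.e.\ $t$, and
\begin{equation}\label{weak}
\int_0^T\big[(u,-A_0\varphi_t+A^*\varphi+Z^*\varphi)+\langle A_\nu b,\varphi\rangle\big]dt=\int_0^T(f,\varphi)\,dt+(A_0u_0,\varphi(0))
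\end{equation}
for all $\varphi\in\mathcal C^\infty([0,T]\times\overline\Omega)$ vanishing at $t=T$.

\begin{defn}\label{wp}
The problem \eqref{sys}, \eqref{bc} is \emph{well-posed} if the following properties hold.
\begin{enumerate}[i)]
\item For all $T,u_0,f,g$ as above there is exactly one solution. It belongs to $\mathcal C([0,T];H)$, and
\begin{equation}\label{est}
\sup_{[0,T]}\|u\|^2+\int_0^T\big(\|\gamma_+u\|_\partial^2+\|\gamma_-u\|_\partial^2\big)dt\le C\big(\|u_0\|^2+\|f\|^2_{L^1(0,T;H)}+\|g\|^2_{L^2(0,T;G_-)}\big).
\end{equation}
\item For $0\le s\le t\le T$,
\begin{equation}\label{energy}
(A_0u,u)\Big|_s^t+\int_s^t\big[\|\gamma_+u\|_\partial^2-\|\gamma_-u\|_\partial^2+(Z_su,u)\big]=2\re\int_s^t(f,u).
\end{equation}
\item Let $\mathcal A=A_0^{-1}(A+Z)$, with domain $\{u\in W(A):\gamma_-u=R\gamma_+u\}$. Then $-\mathcal A$ generates a quasi-contraction semigroup for the norm $(A_0u,u)^{1/2}$. It is a contraction semigroup if $Z_s\ge0$.
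\end{enumerate}
\end{defn}

The next result is proved by standard arguments in Appendix \ref{appC}.

\begin{prop}\label{reduce}
If \eqref{gap} holds and the Green formula holds for $A$ in $\Omega$, then \eqref{sys}, \eqref{bc} is well-posed for every $R$ with $\|R\|<1$.
\end{prop}

\begin{rmk}
For the special boundary conditions of \cite{HT13}, no integrability of the trace has to be imposed. For general $R$ it cannot be omitted, even in the unit square. Take $A_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, $A_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and the real vector $u$ given by $u_1-iu_2=e^{i\pi/16}(x+iy)^{-3/4}$. Then $u\in H$ and $Au=0$. On each side through the origin, $u$ takes its values in a fixed line on which $A_\nu$ is positive definite. After a radial cutoff, $u$ is thus a stationary $L^2$ solution of a strictly dissipative problem. Its trace is not in $L^2$, so it differs from the solution of Definition \ref{wp}.
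\end{rmk}

\section{The variable coefficients case}\label{sec3}
\subsection{Convex corners}
We assume that there are $K,\alpha>0$ such that
\begin{equation}\label{convex}
(x-x_0)\cdot\nu(x_0)\le K|x-x_0|^{1+\alpha}\quad\text{for all $x\in\Omega$ and a.e.\ }x_0\in\dO .
\end{equation}
This holds for every convex domain. By Taylor's formula, it also holds if $\Omega$ is locally the image of a convex domain by a $\mathcal C^{1,\alpha}$ diffeomorphism.

\begin{prop}\label{green-var}
Assume \eqref{convex}. If the $B_j$ are Lipschitz $n\times n$ matrices and $|\det B_\nu|\ge c_0>0$ a.e.\ on $\dO$, then the Green formula holds for $B$ in $\Omega$.
\end{prop}
\begin{proof}
We localize $u$ as in Subsection \ref{sec2.1} and bound $\|u_\eps\|_\partial$. Fix an integer $\ell$ with $(\ell-d-1)\alpha\ge1+\alpha$, so that $\ell\ge d+2$. Let $x_0\in\dO$ be a point where the two hypotheses hold. The constants below depend on neither $x_0$ nor $\eps$.

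\emph{Step I. The test function.} Let
\[
B_0(\zeta)=\sum\zeta_jB_j(x_0),\qquad P=\det B_0,\qquad \theta=-\nu(x_0).
\]
Since $|P(\theta)|\geq c_0$, Lemma \ref{kernel} gives $\phi$ with $P(\partial)\phi=\rho$. Put $\Psi=-(\operatorname{adj}B_0)(\partial)\phi$, where adj is the adjugate matrix. Then
\[
-\sum_j\partial_j\Psi\,B_j(x_0)=\rho I\ \text{ in }\R^d,\qquad |\Psi|+|\nabla\Psi|\le C(1+|z|)^{-\ell}\ \text{ for }z\cdot\theta\ge-1 .
\]

For $x\in\overline\Omega$ write $z=(x-x_0)/\eps$. By \eqref{convex}, we have $z\cdot\theta\geq-1$ whenever $|z|\le r_\eps:=(K\eps^\alpha)^{-1/(1+\alpha)}$. Let $\chi$ be smooth, supported in the unit ball, and equal to $1$ for $|z|\le1/2$. Define
\[
\Phi(x)=\chi(z/r_\eps)\Psi(z).
\]
On $\overline\Omega$ we have $|\Phi|+\eps|\nabla\Phi|\le C(1+|z|)^{-\ell}$. We claim that, a.e.\ in $\Omega$ and for small $\eps$,
\begin{equation}\label{test}
\sum_j\partial_j(\Phi B_j)=-\eps^{-1}\rho(z)I+O\big((1+|z|)^{-d-1}\big).
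\end{equation}
There are three error terms.
\begin{itemize}
\item The term $\Phi\sum\partial_jB_j$ is $O((1+|z|)^{-\ell})$.
\item The term $\sum\partial_j\Phi\,(B_j(x)-B_j(x_0))$ is $O((1+|z|)^{1-\ell})$, because $|B_j(x)-B_j(x_0)|\le C\eps|z|$.
\item The derivatives of $\chi$ give a term supported in $|z|\ge r_\eps/2$. It is bounded by $C\eps^{-1}r_\eps^{-(\ell-d-1)}(1+|z|)^{-d-1}$, and $r_\eps^{-(\ell-d-1)}\le C\eps$ by the choice of $\ell$.
\end{itemize}
This proves \eqref{test}.

\emph{Step II. The boundary estimate.} Applying \eqref{trace} to the conjugates of the rows of $\Phi$ gives
\[
\int_\Omega\Big(\Phi\,Bu+\sum_j\partial_j(\Phi B_j)u\Big)dx=\int_{\dO}\Phi B_\nu b\,d\sigma .
\]
Since $\eps^{-1}\int_\Omega\rho(z)u(x)\,dx=\eps^{d-1}u_\eps(x_0)$, we deduce from \eqref{test} that
\[
|u_\eps(x_0)|\le C\int_{\dO}k_\eps(x-x_0)|B_\nu b|\,d\sigma+C\int_\Omega k_\eps(x-x_0)(|u|+|Bu|)\,dx .
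\]
This holds for a.e.\ $x_0$. By Lemma \ref{schur}, $\|u_\eps\|_\partial$ is bounded, and Lemma \ref{crit} concludes the proof.
\end{proof}

Propositions \ref{reduce} and \ref{green-var} give our first main result.

\begin{thm}\label{thm-var}
Let $\Omega\subset\R^d$ be a bounded convex domain, or more generally a bounded Lipschitz domain satisfying \eqref{convex}. Assume that $A_1,\dots,A_d$ are Lipschitz and Hermitian, and that $|\det A_\nu|\ge c_0>0$ a.e.\ on $\dO$. Then \eqref{sys}, \eqref{bc} is well-posed for every $R$ with $\|R\|<1$.
\end{thm}

In a rectangle, the hypothesis only asks that $A_1$ be invertible on the two closed vertical sides and $A_2$ on the two closed horizontal sides.

\subsection{A reentrant corner}
We now show that \eqref{convex} cannot be deleted from Theorem \ref{thm-var}. Consider the L-shaped polygon
\[
\Omega_*=\{(x,y):|x|+|y|<1,\ y>-|x|\}
\]
and the complex symmetric matrices
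\[
M_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad M_2=\begin{pmatrix}-1&0\\0&\frac94ix\end{pmatrix}.
\]
Identifying $\C^2$ with $\R^4$, we define real symmetric $4\times4$ matrices $A_1,A_2$ by
\[
A_jU\cdot U'=\re(U^tM_jU'),\qquad\text{that is,}\qquad A_jU=\overline{M_jU}.
\]
Their entries are affine in $x$. We take $A_0=I$ and $Z=0$, so that $Z_s=0$. We have $\det M_\nu=-\nu_1^2-\frac94ix\nu_2^2$, and $\nu_1^2=1/2$ on every side. The boundary is therefore uniformly noncharacteristic.

\begin{thm}\label{thm-ex}
For this system in $\Omega_*$, for every $R$ with $\|R\|<1$ and every $T>0$, the problem \eqref{sys}, \eqref{bc} with $u_0=0$, $f=0$, $g=0$ has a nonzero solution with square integrable trace.
\end{thm}
\begin{proof}
\emph{Step I. A stationary solution.} Let $\Sigma=\{x=0,\ y\le0\}$. Using principal branches, set
\[
r=(y^2+ix^3)^{1/2},\qquad w=(y+r)^{1/3}.
\]
For $x\ne0$ the number $r$ is not real, and for $x=0$, $y>0$ we have $r=y$. So $r$ and $w$ are smooth and nonzero in $\R^2\setminus\Sigma$. The function $w$ is a complex analogue of the familiar half-line solution of the extension problem of \cite{CS07}.

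From $w^3(r-y)=ix^3$ we compute
\[
p:=w_x=\frac{ix^2}{2rw^2},\quad q:=w_y=\frac{w}{3r},\quad p_x=\frac{ixw(3y-r)}{4r^3},\quad q_y=\frac{w(r-3y)}{9r^3}.
\]
Hence $q_x-p_y=0$ and $p_x+\frac94ixq_y=0$. Thus $U=(p,q)^t$ satisfies $AU=0$ off $\Sigma$.

We have $|w|^3\le2|r|$ and $|x|^3\le2|r||w|^3$. For $y<0$ we also have $|r-y|\ge|y|$, so that $|w|\le|x||y|^{-1/3}$. Therefore
\begin{equation}\label{pq}
|p|\le C|r|^{-1/3},\qquad|q|\le C|r|^{-2/3},\qquad |q|\le|x||y|^{-4/3}\ \text{ if }y<0 .
\end{equation}
The set $\{|r|<s\}$ has area $cs^{5/3}$, so $U\in L^2(\Omega_*)$. On the sides $y=-|x|$ we have $|U|\le C|y|^{-1/3}$, so $U\in L^2(\partial\Omega_*)$.

Let $Q_s=\{|x|<s^2,\ |y|<s^3\}$. On $\partial Q_s$ we have $|p|\le Cs^{-1}$ and $|q|\le Cs^{-2}$, which gives $\int_{\partial Q_s}|M_\nu U|=O(s)$. Integrating by parts in $\Omega_*\setminus Q_s$ and letting $s\to0$, we find that $U\in W(A)$, with its pointwise boundary values as trace.

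\emph{Step II. The corner emits energy.} The field
\[
J=(U^tM_1U,\,U^tM_2U)=\big(2pq,\ -p^2+\tfrac94ixq^2\big)
\]
is divergence free off $\Sigma$. By \eqref{pq}, it is locally bounded away from the origin, and $J_1\to0$ on both sides of $\Sigma\setminus\{0\}$. Its outward flux $\Theta$ is therefore the same through all rectangles $(-a,a)\times(-Y,Y)$.

Take $a=1$ and let $Y\to\infty$. The horizontal sides contribute $O(Y^{-2/3})$. Since $2pq=ix^2/(3r^2w)$, we obtain
\[
\Theta=F(i)+F(-i),\qquad F(k)=\frac k3\int_\R\frac{dy}{(y^2+k)\big(y+\sqrt{y^2+k}\,\big)^{1/3}} .
\]
The integrand is $O(|y|^{-5/3})$ at infinity, locally uniformly for $k\in\C\setminus(-\infty,0]$, and $F$ is holomorphic in this region. By scaling, $F(k)=F(1)k^{1/3}$ for $k>0$, hence for all such $k$. Thus $\Theta=\sqrt3\,F(1)>0$.

The part of $\partial Q_s$ outside $\Omega_*$ is the segment $\{y=-s^3,\ |x|\le s^3\}$, and the flux through it is $O(s)$. The divergence theorem in $\Omega_*\setminus Q_s$ now gives, as $s\to0$,
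\begin{equation}\label{flux}
\|\gamma_+U\|_\partial^2-\|\gamma_-U\|_\partial^2=\re\int_{\partial\Omega_*}J\cdot\nu\,d\sigma=\Theta>0 .
\end{equation}

\emph{Step III. Nonuniqueness.} The time independent function $U$ solves \eqref{sys}, \eqref{bc} with $u_0=U$, $f=0$ and $g=\gamma_-U-R\gamma_+U$. Lemma \ref{exist} provides a solution $u$ with the same data which satisfies \eqref{ineq}. By \eqref{flux}, the left-hand side of \eqref{ineq} for $U$ is $T\|U\|^2+\Theta T^2/2$, so $U$ violates that inequality. Hence $U-u$ is a nonzero solution with zero data.
\end{proof}

\section{The constant coefficients case}\label{sec4}
In this section the $B_j$ are constant, and $B(\xi)=\sum\xi_jB_j$. We treat two elementary cases and then combine them.

\subsection{The constant rank case}
\begin{prop}\label{green-rank}
If $B(\xi)$ has constant rank for $\xi\in\R^d\setminus\{0\}$, then the Green formula holds for $B$ in every bounded Lipschitz domain.
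\end{prop}
\begin{proof}
We localize $u$ and correct the approximation \eqref{moll} by an element of the kernel of $B$. Let
\[
\kappa(z)=\rho(-z)-\rho(z),\qquad w_\eps=\eps^{-d}\kappa(\cdot/\eps)*\tilde u .
\]
Then $w_\eps\to0$ in $L^2(\R^d)$. By \eqref{cone}, $w_\eps=u_\eps$ on $\dO$ for small $\eps$.

Since the rank is constant, the Moore--Penrose inverse $B(\xi)^\dagger$ is smooth and homogeneous of degree $-1$ for $\xi\neq0$. Write $w_\eps=w_\eps'+w_\eps''$, where $\widehat{w_\eps'}=B(\xi)^\dagger B(\xi)\widehat{w_\eps}$. This multiplier is the orthogonal projection onto $(\ker B(\xi))^\perp$. So $w_\eps''$ is smooth, $Bw''_\eps=0$, and $w''_\eps\to0$ in $L^2$. Consequently $u_\eps-w_\eps''$ tends to $u$ in the graph norm of $B$, and it equals $w'_\eps$ on $\dO$.

Now
\[
w_\eps'=\eps^{1-d}\Psi(\cdot/\eps)*\big(\widetilde{Bu}-B_\nu b\,\sigma\big),\qquad\widehat\Psi(\xi)=-i\hat\kappa(\xi)B(\xi)^\dagger .
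\]
As $\hat\kappa(0)=0$, we have $|\partial^\beta\widehat\Psi|\le C_\beta|\xi|^{-|\beta|}(1+|\xi|)^{-d-1}$. In a dyadic decomposition, the frequencies $|\xi|\sim2^j$ contribute at most $C2^{jd}(1+2^j)^{-d-1}(1+2^j|z|)^{-d-1}$ to $|\Psi(z)|$. Summing over $j\in\mathbb Z$ gives $|\Psi(z)|\le C(1+|z|)^{-d}$. By Lemma \ref{schur}, $\|w'_\eps\|_\partial$ is bounded, and Lemma \ref{crit} applies.
\end{proof}

\subsection{The nilpotent case}
Let $d=2$, and let $N$ be the $n\times n$ nilpotent Jordan block given by $(Nu)_1=0$ and $(Nu)_j=u_{j-1}$ for $j\ge2$.

\begin{prop}\label{green-nil}
The Green formula holds for $B=\partial_x+N\partial_y$ in every polygon.
\end{prop}
\begin{proof}
\emph{Step I. The sides.} Suppose that $u$ is supported near an interior point of a side, with unit tangent $\tau$. Mollification in the direction $\tau$ commutes with $B$ and with the trace. We may therefore assume that $\partial_\tau u\in H$. The equation then gives $B_\nu u\in H^1(\Omega)$, where $\nu$ is the constant normal of this side. Hence $B_\nu u_\eps$ is bounded in $H^1(\Omega)$, and so in $L^2(\dO)$. By Lemma \ref{crit} and a partition of unity,
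\begin{equation}\label{away}
D(u,\cdot)=0\quad\text{whenever $u$ vanishes near all the vertices.}
\end{equation}
It remains to consider $u$ and $v$ supported in a small ball around one vertex. We place it at the origin. Near it, $\Omega$ coincides with an open sector $S$.

\emph{Step II. The set $\overline S\setminus\{0\}$ does not meet the $x$-axis.} Then $S$ is convex and its sides are not horizontal. We replace $\Omega$ by a triangle which coincides with it near the supports and has no horizontal side. Since $\det B_\nu=\nu_1^n$, Proposition \ref{green-var} gives $D(u,v)=0$.

\emph{Step III. The set $\overline S\setminus\{0\}$ meets the $x$-axis.} Every component of $S\setminus\{y=0\}$ then has a horizontal side. Up to a null set, $S$ is thus a finite union of sectors $\{\pm y>0,\ \pm(x-ay)>0\}$, with $a\in\R$ and independent signs.

Let $Q_\eps=\{|x|<\eps^{n-1},\ |y|<\eps^n\}$. The operator $-B^*$ has the same form as $B$ when the components are listed in reverse order. Lemma \ref{aniso} therefore gives
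\begin{equation}\label{small}
\|u_j\|_{L^2(Q_\eps\cap S)}=o(\eps^{n-j}),\qquad\|v_j\|_{L^2(Q_\eps\cap S)}=o(\eps^{j-1}).
\end{equation}
Take a real $\chi\in\mathcal C_c^\infty((-1,1)^2)$ equal to $1$ near $0$, and let $\chi_\eps=\chi(x/\eps^{n-1},y/\eps^n)$. By \eqref{away},
\begin{align*}
D(u,v)=D(\chi_\eps u,v)={}&(\chi_\eps Bu,v)-(\chi_\eps u,B^*v)-\langle\chi_\eps B_\nu b,c\rangle\\
&+(\partial_x\chi_\eps\,u,v)+(\partial_y\chi_\eps\,Nu,v).
\end{align*}
The first three terms tend to zero by dominated convergence. (For $n=1$ the sets $Q_\eps$ shrink to a horizontal segment, but then $B_\nu=0$ on horizontal sides.) By \eqref{small}, the last two terms are bounded by
\[
C\eps^{1-n}\sum_{j=1}^no(\eps^{n-j}\eps^{j-1})+C\eps^{-n}\sum_{j=2}^no(\eps^{n-j+1}\eps^{j-1})=o(1).
\]
Hence $D(u,v)=0$.
\end{proof}

\subsection{The full system}
\begin{prop}\label{green-plane}
For arbitrary constant matrices $B_1,B_2$ of the same size, the Green formula holds for $B_1\partial_x+B_2\partial_y$ in every polygon.
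\end{prop}
\begin{proof}
The Green formula is preserved by direct sums and by invertible linear changes of $(x,y)$. It is also preserved when $B$ is replaced by $XBY$ with $X,Y$ constant and invertible, since
\[
D_{XBY}\big(Y^{-1}u,(X^*)^{-1}v\big)=D_B(u,v).
\]

By Kronecker's theorem \cite[Chapter XII]{Gan59}, we can choose complex $X,Y$ so that $X(\xi B_1+\eta B_2)Y$ is a direct sum of blocks of the following kinds:
\begin{enumerate}[i)]
\item zero blocks, and $k\times(k+1)$ blocks with $\xi$ on the diagonal and $\eta$ just above it, or their transposes;
\item $(\xi+\mu\eta)I+\eta N$ with $\mu\in\C\setminus\R$;
\item $(\xi+\mu\eta)I+\eta N$ with $\mu\in\R$, or $\eta I+\xi N$.
\end{enumerate}
Blocks of the first two kinds have constant rank on $\R^2\setminus\{0\}$, and Proposition \ref{green-rank} applies to them. A block of the third kind becomes $\partial_x+N\partial_y$ in the variables $(x,y-\mu x)$, or after exchanging $x$ and $y$. It is covered by Proposition \ref{green-nil}.
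\end{proof}

Condition \eqref{gap} holds in a polygon because $\nu$ takes finitely many values. In the constant rank case it holds by compactness of the unit sphere. Propositions \ref{reduce}, \ref{green-rank} and \ref{green-plane} now give our second main result.

\begin{thm}\label{thm-const}
Let $A_1,\dots,A_d$ be constant Hermitian matrices. Assume one of the following:
\begin{enumerate}[i)]
\item $d=2$ and $\Omega$ is a polygon;
\item $\sum\xi_jA_j$ has constant rank on $\R^d\setminus\{0\}$, and $\Omega$ is a bounded Lipschitz domain.
\end{enumerate}
Then \eqref{sys}, \eqref{bc} is well-posed for every $R$ with $\|R\|<1$.
\end{thm}

\begin{rmk}
In Theorems \ref{thm-var} and \ref{thm-const}, uniqueness of solutions with square integrable trace persists for $\|R\|=1$, by \eqref{energy}. We make no existence claim in that case.
\end{rmk}

\section{Applications}\label{sec5}
\subsection{The shallow water equations}
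Linearize the inviscid shallow water equations around a velocity $V=(V_1,V_2)$ and a positive height, and let $c$ be the speed of gravity waves. The system is symmetrizable, and its characteristic speeds in a unit direction $\xi$ are $V\cdot\xi$ and $V\cdot\xi\pm c$.

For a constant state, Theorem \ref{thm-const} applies in every polygon and for every $V$. This includes the cases $V_j=0$, $V_j^2=c^2$ and $|V|=c$, which are excluded in \cite{HT13}. The same theorem removes all genericity conditions from the shallow water magnetohydrodynamics example of that article.

For a Lipschitz state in a convex domain, Theorem \ref{thm-var} only requires that $V\cdot\nu$ stay away from $0$ and $\pm c$ on the boundary. The flow may change from subcritical to supercritical anywhere, including at a corner.

\subsection{The Euler equations}
The same condition on $V\cdot\nu$, with $c$ the sound speed, gives well-posedness for the symmetrized, linearized compressible Euler equations around a Lipschitz state in a three-dimensional box. The generator is not elliptic, since its symbol is singular when $V\cdot\xi=0$.

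\subsection{Maxwell's equations and elasticity}
Maxwell's equations and the velocity--stress system of linear elasticity have constant coefficient spatial operators of constant rank. The material laws enter only through $A_0$. Theorem \ref{thm-const} therefore covers them in all bounded Lipschitz domains, with bounded measurable material coefficients. For Maxwell's equations this recovers a consequence of \cite{BBCD97,SP23}.

\appendix
\section{A solution decaying in a half-space}\label{appA}
The construction below adapts Wagner's proof \cite{Wag09} of the Malgrange--Ehrenpreis theorem, which uses the bounded multiplier $\overline P/P$. We use $\overline P^{\,k}/P$ instead. This multiplier is differentiable many times, which yields decay in the directions parallel to the boundary.

\begin{lemma}\label{kernel}
Let $\rho\in\mathcal C_c^\infty(\R^d)$ and $\ell\in\mathbb N$. Let $P$ be a homogeneous polynomial of degree $n$ with coefficients bounded by $c_1$, and let $\theta$ be a unit vector with $|P(\theta)|\ge c_0>0$. Then there is $\phi\in\mathcal C^\infty(\R^d)$ such that $P(\partial)\phi=\rho$ and
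\[
|\partial^\beta\phi(z)|\le C(1+|z|)^{-\ell}\qquad\text{for }z\cdot\theta\ge-1 .
\]
The constant $C$ depends only on $\beta,d,n,\ell,c_0,c_1$ and $\rho$.
\end{lemma}
\begin{proof}
Let $k=\ell+2$ and $m=kn$. Put $h(w)=\overline w^{\,k}/w$ for $w\in\C\setminus\{0\}$, and $h(0)=0$. This function is homogeneous of degree $\ell+1$ and smooth away from $0$. So it is $\mathcal C^\ell$ on $\R^2$, with polynomially bounded derivatives. For $\lambda=1,\dots,m+1$, define
\[
\phi_\lambda=e^{-\lambda\theta\cdot z}\,\mathcal F^{-1}\Big[h\big(P(i\xi-\lambda\theta)\big)\,\mathcal F\big(e^{\lambda\theta\cdot z}\rho\big)\Big].
\]
The function in brackets is $\mathcal C^\ell$, and its derivatives of order at most $\ell$ decrease rapidly, uniformly in $P$ and $\theta$. Hence
\[
|\partial^\beta\phi_\lambda(z)|\le Ce^{-\lambda\theta\cdot z}(1+|z|)^{-\ell}.
\]

Let $\overline P$ be the polynomial with conjugate coefficients. Since $wh(w)=\overline w^{\,k}$,
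\[
P(\partial)\phi_\lambda=e^{-\lambda\theta\cdot z}\,\overline P(-\partial-\lambda\theta)^k\big(e^{\lambda\theta\cdot z}\rho\big)=\overline P(-\partial-2\lambda\theta)^k\rho .
\]
The right-hand side is a polynomial of degree $m$ in $\lambda$, with leading coefficient $(-2)^m\overline P(\theta)^k\rho$. Its $m$-th finite difference is $m!$ times this coefficient. Therefore
\[
\phi=\frac1{m!\,(-2)^m\,\overline P(\theta)^k}\sum_{j=0}^m(-1)^{m-j}\binom mj\phi_{j+1}
\]
has the required properties.
\end{proof}

\section{An anisotropic estimate}\label{appB}
\begin{lemma}\label{aniso}
Let $B=\partial_x+N\partial_y$ and $S=\{\pm y>0,\ \pm(x-ay)>0\}$, with $a\in\R$ and any choice of signs. Let $Q_\eps=\{|x|<\eps^{n-1},\ |y|<\eps^n\}$. If $u$ and $Bu$ belong to $L^2(S)$, then, as $\eps\to0$,
\[
\|u_j\|_{L^2(Q_\eps\cap S)}=o(\eps^{n-j}),\qquad j=1,\dots,n.
\]
\end{lemma}
\begin{proof}
For $n=1$ this is dominated convergence, so let $n\geq2$.

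\emph{Step I. Reduction to a quadrant.} In the variables $x'=x-ay$, $y'=y$ we have
\[
B=(I-aN)(\partial_{x'}+N'\partial_{y'}),\qquad N'=(I-aN)^{-1}N .
\]
The matrix $Y$ with columns $(N')^{j-1}e_1$ is lower triangular and invertible, and $N'=YNY^{-1}$. Each $u_j$ is a combination of the $(Y^{-1}u)_i$ with $i\le j$, and the image of $Q_\eps$ lies in some $Q_{C\eps}$. We may thus assume $a=0$.

\emph{Step II. Extension to the plane.} For real $\kappa\ne0$, consider
\[
u'_j(x,y)=\kappa^{-j}u_j(\kappa x,y),\qquad u''_j(x,y)=\kappa^ju_j(x,\kappa y).
\]
These satisfy
\[
(Bu')_j=\kappa^{1-j}(Bu)_j(\kappa x,y),\qquad (Bu'')_j=\kappa^j(Bu)_j(x,\kappa y).
\]
Solve the Vandermonde systems $\sum_{k=1}^nc_k'(-k)^{-j}=1$ and $\sum_{k=1}^nc_k''(-k)^j=1$, for $1\le j\le n$. We use a reflection of Hestenes type. Extend $u$ across $x=0$ by the combination of the $u'$ with $\kappa=-k$ and weights $c_k'$. Then extend across $y=0$ by the combination of the $u''$ with weights $c_k''$.

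For $u\in\mathcal C_c^\infty(\overline S)$ the extension is Lipschitz, and its graph norm is at most a constant times that of $u$. Such $u$ are dense for the graph norm, by truncation and the mollification \eqref{moll}. So we may assume that $u$ and $f=Bu$ belong to $L^2(\R^2)$.

\emph{Step III. Fourier estimate.} We have $i\xi\hat u_j+i\eta\hat u_{j-1}=\hat f_j$, where the component of index $0$ is zero. Let
\[
\Lambda=\max\big(|\xi|^{1/(n-1)},|\eta|^{1/n}\big),\qquad a_j=\Lambda^{n-j}|\hat u_j|,
\]
and suppose $\Lambda\ge1$. If $|\xi|=\Lambda^{n-1}$, then $a_j\le a_{j-1}+|\hat f|$, and $a_0=0$. If $|\eta|=\Lambda^n$, then $a_{j-1}\le a_j+|\hat f|$, and $a_n=|\hat u_n|$. In both cases $a_j\le n(|\hat u|+|\hat f|)$. Thus $\Lambda^s\hat u_j\in L^2$ with $s=n-j$.

Let $w\in L^2(\R^2)$ satisfy $\Lambda^s\hat w\in L^2$, where $0\le s\le n-1$. The part of $w$ with frequencies $\Lambda>1/\eps$ has $L^2$ norm at most $C\eps^s\|\Lambda^s\hat w\|_{L^2}$. The set $\{\Lambda<t\}$ has area $4t^{2n-1}$, and $2s<2n-1$. By the Cauchy--Schwarz inequality, the remaining part of $w$ is therefore bounded pointwise by $C\eps^{s-n+1/2}\|\Lambda^s\hat w\|_{L^2}$. Since $|Q_\eps|=4\eps^{2n-1}$, we get
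\[
\|w\|_{L^2(Q_\eps)}\le C\eps^s\|\Lambda^s\hat w\|_{L^2}.
\]
If $\hat w$ has compact support, then $w$ is bounded and the left-hand side is $O(\eps^{n-1/2})=o(\eps^s)$. Truncating $\hat w$ extends the bound $o(\eps^s)$ to all such $w$.
\end{proof}

\section{Existence, energy identity and semigroup}\label{appC}
Existence does not require the Green formula.

\begin{lemma}\label{exist}
Assume \eqref{gap} and $\|R\|<1$. Then \eqref{sys}, \eqref{bc} has a solution satisfying \eqref{est}, with an essential supremum. If $f=0$ and $Z_s=0$, it can be chosen so that
\begin{equation}\label{ineq}
\int_0^T\Big[(A_0u,u)+(T-t)\big(\|\gamma_+u\|_\partial^2-\|\gamma_-u\|_\partial^2\big)\Big]dt\le T(A_0u_0,u_0).
\end{equation}
\end{lemma}
\begin{proof}
We use Galerkin's method with weakly imposed boundary conditions. Let $V_m\subset\mathcal C^\infty(\overline\Omega)$ be increasing finite dimensional spaces whose union is dense in $H^1(\Omega)$. Let $u^m(t)\in V_m$ solve
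\[
(A_0u^m_t+(A+Z)u^m,\varphi)+\langle r^m,\gamma_-\varphi\rangle=(f,\varphi),\qquad\forall\,\varphi\in V_m,
\]
where $r^m=\gamma_-u^m-R\gamma_+u^m-g$, and $u^m(0)$ is the $A_0$-orthogonal projection of $u_0$. Taking $\varphi=u^m$ gives
\begin{equation}\label{gal}
\frac d{dt}(A_0u^m,u^m)+(Z_su^m,u^m)+\|\gamma_+u^m\|_\partial^2-\|R\gamma_+u^m+g\|_\partial^2+\|r^m\|_\partial^2=2\re(f,u^m).
\end{equation}
Since $\|R\|<1$, the function $h\mapsto\|h\|_\partial^2-\|Rh+g\|_\partial^2$ is convex, and it is bounded below by $c\|h\|_\partial^2-C\|g\|_\partial^2$ with $c>0$. Gronwall's lemma gives \eqref{est} for $u^m$. Along a subsequence, $u^m\rightharpoonup u$ weakly-$*$ in $L^\infty(0,T;H)$, and $\gamma_+u^m\rightharpoonup h$ in $L^2(0,T;G_+)$.

By \eqref{gap}, there is $b\in L^2((0,T)\times\dO)$ with $(A_\nu^+)^{1/2}b=h$ and $(A_\nu^-)^{1/2}b=Rh+g$. We have
\[
(Au^m,\varphi)+\langle r^m,\gamma_-\varphi\rangle=(u^m,A^*\varphi)+\langle\gamma_+u^m,\gamma_+\varphi\rangle-\langle R\gamma_+u^m+g,\gamma_-\varphi\rangle .
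\]
Passing to the limit yields \eqref{weak} for products of a smooth function of $t$ vanishing at $T$ and an element of some $V_m$. The general case follows by density. Finally, \eqref{est} and \eqref{ineq} follow from weak lower semicontinuity, the latter after integrating \eqref{gal} against $T-t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduce}]
The Green formula gives, for all $v\in W(A)$,
\begin{equation}\label{stat}
2\re((A+Z)v,v)=\|\gamma_+v\|_\partial^2-\|\gamma_-v\|_\partial^2+(Z_sv,v).
\end{equation}
Let $u$ be any solution. Take $\eta\in\mathcal C_c^\infty(0,1)$ with $\int\eta=1$, and set $u^\delta(t)=\int\eta(s)u(t+\delta s)\,ds$. Define $b^\delta$ and $f^\delta$ likewise. By \eqref{weak}, for $0\le t<T-\delta$ we have $u^\delta(t)\in W(A)$ with trace $b^\delta(t)$, and
\[
A_0u_t^\delta+(A+Z)u^\delta=f^\delta .
\]
By \eqref{stat}, the identity \eqref{energy} holds for $u^\delta$ and for $u^\delta-u^{\delta'}$, with the corresponding source terms. Fix $T'<T$ and average the identity for the difference over the starting time. This gives, with all norms taken over $(0,T')$,
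\[
\sup_t\|u^\delta-u^{\delta'}\|\le C\big(\|u^\delta-u^{\delta'}\|_{L^2H}+\|b^\delta-b^{\delta'}\|_{L^2L^2(\dO)}+\|f^\delta-f^{\delta'}\|_{L^1H}\big).
\]
The right-hand side tends to zero as $\delta,\delta'\to0$. So $u$ is continuous on $[0,T)$ and satisfies \eqref{energy} there. Averaging backward in time treats the endpoint $T$, and \eqref{weak} gives $u(0)=u_0$. Uniqueness follows from \eqref{energy} and Gronwall's lemma. Together with Lemma \ref{exist}, this proves i) and ii) of Definition \ref{wp}.

For iii), choose $\omega\ge0$ with $Z_s\ge-2\omega A_0$. The solutions with $f=0$ and $g=0$ define a strongly continuous semigroup. By \eqref{energy}, its norm is at most $e^{\omega t}$, and $\int_0^t\|\gamma_\pm u\|_\partial^2\le Ce^{2\omega t}\|u_0\|^2$. For $\lambda>\omega$, it follows from \eqref{weak} that
\[
v=\int_0^\infty e^{-\lambda t}u(t)\,dt
\]
lies in the domain of $\mathcal A$ and solves $(\lambda+\mathcal A)v=u_0$. By \eqref{stat}, $\lambda+\mathcal A$ is injective. Hence $(\lambda+\mathcal A)^{-1}$ is the resolvent of the generator, and the generator is $-\mathcal A$.
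\end{proof}

\end{document}
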